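\documentclass[11pt,leqno]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of maximal concentration for random walks on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
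We give a short proof of the concentration inequalities of Brieussel, Tessera and Zheng for the maximal displacement of compactly supported random walks on locally compact groups of polynomial growth. After a rescaling of the underlying nilpotent Lie algebra, the centred and the non-centred inequality both follow from one application of the Azuma--Hoeffding inequality to a stopped real martingale.

In the non-centred case the argument gives more: at the same scale, the tail exponent $\frac{2s}{2s-1}$ is replaced by $2s$, where $s$ is the degree of nilpotency. This exponent is optimal.
\end{abstract}

\section{Introduction}

A centred random walk with bounded steps in $\R^d$ leaves the ball of radius $t\sqrt n$ before time $n$ with probability at most $2\exp(-ct^2)$. This paper is about the corresponding statement on compactly generated locally compact groups of polynomial growth.

For step distributions with a bounded density, the classical approach goes through Gaussian bounds on the heat kernel. These are due to Hebisch and Saloff-Coste \cite{HSC} in the symmetric case and to Alexopoulos \cite{Al1,Al2} in the centred case; see also Dungey \cite{Du}. They say nothing about singular measures. Brieussel, Tessera and Zheng \cite{BTZ} recently treated all compactly supported measures, centred or not. They estimate the coordinates of the walk one layer at a time along the weight filtration of B\'enard and Breuillard \cite{BB}. This requires an induction on the layer and an induction on dyadic times, with Laplace transforms for the second layer and $L^p$ estimates for the higher ones. We show that all the layers can be handled at once, with no induction.

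\subsection{Concentration inequalities on groups of polynomial growth}

Let $\mu$ be a compactly supported Radon probability measure on a locally compact group $G$. The associated random walk is $w_k=X_1\cdots X_k$, where the $X_i$ are independent with law $\mu$. We call $\mu$ \emph{centred} if $\int\chi\,d\mu=0$ for every continuous homomorphism $\chi$ to $\R$ from the closed subgroup generated by $\supp\mu$. Measures that are centred in the sense of \cite{BTZ} have this property, since $\chi$ factors through the real abelianisation.

If $G$ is compactly generated and has polynomial growth, a theorem of Losert (Theorem~\ref{thm:Losert} below) provides a proper morphism with cocompact image from $G$ to a group $N\rtimes Q$, where $N$ is a simply connected nilpotent Lie group and $Q$ is compact. We let $s\ge1$ be the degree of nilpotency of $N$, with $s=1$ if $N$ is trivial.

\begin{theorem}\label{thm:main}
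Let $G$ be a compactly generated locally compact group of polynomial growth, $|\cdot|_S$ the word norm of a compact symmetric generating set, and $\mu$ a compactly supported probability measure on $G$. There are a constant $c>0$ and a deterministic sequence $(g_k)$ in $G$ such that the following holds for all $n\ge1$ and $t>0$.
\begin{enumerate}
\item If $\mu$ is centred, then
\[
\Prob\Big(\max_{k\le n}|w_k|_S\ge t\,n^{\frac12}\Big)\le 2\exp(-ct^2).
\]
\item In all cases,
\[
\Prob\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge t\,n^{\frac{2s-1}{2s}}\Big)\le 2\exp(-ct^{2s}).
\]
\end{enumerate}
\end{theorem}

Since $t^{\frac{2s}{2s-1}}\le 1+t^{2s}$, this contains the main theorem of \cite{BTZ} (their Theorem~1.1), with the same integer $s$ and the same trajectory. The constant depends on $\mu$ in the same way as there (Remark~\ref{rk:constants}). For $s\geq2$ the second inequality is stronger than theirs, and its exponent cannot be increased (Remark~\ref{rk:sharp}). The method also recovers their estimate in the weight filtration (Remark~\ref{rk:weight}). We do not revisit their quantitative splitting theorem or their applications to solvable groups.

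\subsection{Outline of the argument}

We fix the region that the walk should not leave, and choose a Euclidean norm on the Lie algebra of $N$ whose unit ball has the shape of that region. The $j$-th layer of the lower central series is given the size $rL^{j-1}$, where $L=r$ for a centred walk and $L=n$ in general. In this norm the Lie bracket is bounded independently of $r$ and $L$, and the recentred steps have size $O(1/r)$ and conditional mean $O(1/r^2)$. Until the walk exits the unit ball, its squared norm is therefore at most a martingale with increments $O(1/r)$, plus $O(n/r^2)$. Hence the exit occurs before time $n$ with probability at most $2\exp(-cr^2/n)$.

Several ingredients are borrowed. The reduction to $N\rtimes Q$ and the conjugation that removes the non-invariant part of the drift are those of \cite{BTZ}. Writing a biased walk as a product of conjugates of centred steps is the starting point of \cite{BB} and \cite{BTZ}. Rescaling along the lower central series goes back to Guivarc'h \cite{Gu} and Cr\'epel--Raugi \cite{CR}. Controlling a product of small group elements by a Taylor expansion and a martingale is a classical device from limit theorems on Lie groups; see Stroock and Varadhan \cite{SV}. Our contribution is to combine these through the norms \eqref{eq:norm}, for which the expansion is uniform over all scales.

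Apart from basic Lie theory, we quote only Losert's structure theorem, also used in \cite{BTZ}, and the Azuma--Hoeffding inequality. No statement of \cite{BTZ} is used.

\subsection{Law of the iterated logarithm}

Laws of the iterated logarithm on nilpotent groups have been studied in \cite{HSC,CDV,Na}, among others. For non-centred walks, Theorem~\ref{thm:main} lowers the power of $\log\log n$ obtained in \cite{BTZ} from $\frac{2s-1}{2s}$ to $\frac1{2s}$.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, almost surely
\[
|w_ng_n^{-1}|_S=O\Big(n^{\frac{2s-1}{2s}}(\log\log n)^{\frac1{2s}}\Big).
\]
\end{corollary}

\begin{proof}
For $n=2^j$ and $t^{2s}=2c^{-1}\log j$, the second bound of the theorem equals $2j^{-2}$. Apply the Borel--Cantelli lemma.
\end{proof}

\section{Review of two classical facts}

Our only probabilistic tool is the following.

\begin{proposition}[Azuma--Hoeffding \cite{Az,Ho}]\label{prop:AH}
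If $D_1,\dots,D_n$ are real martingale differences with $|D_k|\le d$ almost surely, then for all $a>0$,
\[
\Prob(D_1+\dots+D_n\ge a)\le\exp\Big(-\frac{a^2}{2nd^2}\Big).
\]
\end{proposition}

We also use that, on a locally compact group, the word norm of a compact symmetric generating set is \emph{bounded on compact subsets}. Indeed, balls are compact and exhaust the group, so one of them has non-empty interior by Baire's theorem, and finitely many translates of it cover any given compact set.

\section{Rescaled norms on nilpotent Lie algebras}\label{sec:norms}

Let $N$ be a simply connected nilpotent Lie group, with a continuous action of a compact group $Q$ by automorphisms. Let $\n$ be its Lie algebra and $\n=\gamma_1\supseteq\gamma_2\supseteq\dots\supseteq\gamma_{s+1}=0$ the lower central series. For $x,y\in\n$ and $q\in Q$ we write $e^x=\exp(x)$, $x*y=\log(e^xe^y)$ and $qx=\Ad(q)x$.

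Fix a $Q$-invariant Euclidean norm $\|\cdot\|$ on $\n$, and a constant $b$ such that $\|[x,y]\|\le b\|x\|\|y\|$. Let $\m_j$ be the orthogonal complement of $\gamma_{j+1}$ in $\gamma_j$, and $\pi_j$ the orthogonal projection onto $\m_j$. Each $\pi_j$ commutes with $Q$, and $\pi_1(x*y)=\pi_1x+\pi_1y$.

\subsection{Norms with two scales}

For $1\le r\le L$, define a $Q$-invariant Euclidean norm on $\n$ by
\begin{equation}\label{eq:norm}
\|x\|_{r,L}^2=\sum_{j=1}^s\Big(\frac{\|\pi_jx\|}{rL^{j-1}}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:norm}
For $x\in\gamma_j$ we have $\|x\|_{r,L}\le\|x\|/(rL^{j-1})$. For all $x,y\in\n$ we have
\begin{equation}\label{eq:bracket}
\|[x,y]\|_{r,L}\le sb\,\frac rL\,\|x\|_{r,L}\|y\|_{r,L}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $L\ge1$. If $x\in\m_i$ and $y\in\m_j$, then $[x,y]\in\gamma_{i+j}$, so
\[
\|[x,y]\|_{r,L}\le\frac{b\|x\|\|y\|}{rL^{i+j-1}}=b\,\frac rL\,\|x\|_{r,L}\|y\|_{r,L}.
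\]
For general $x,y$, sum over the components and use $\sum_i\|\pi_ix\|_{r,L}\le\sqrt s\,\|x\|_{r,L}$.
\end{proof}

To return to word norms we need the upper bound in Guivarc'h's description of balls \cite{Gu}. A short proof is included in Appendix~\ref{app}. Throughout, $N\rtimes Q$ carries the compact symmetric generating set $T=Q\cup\{e^x:\|x\|\le1\}$.

\begin{lemma}\label{lem:box}
There is a constant $C$ such that, if $\rho\ge1$ and $\|\pi_jx\|\le\rho^j$ for all $j$, then $|e^x|_T\le C\rho$.
\end{lemma}

\subsection{A consequence of the Baker--Campbell--Hausdorff formula}

Say that a Euclidean norm $\|\cdot\|_*$ on $\n$ is \emph{$B$-admissible} if $\|[x,y]\|_*\le B\|x\|_*\|y\|_*$ for all $x,y$. By the Baker--Campbell--Hausdorff formula, $x*z-x-z$ is a finite linear combination of iterated brackets, each involving both $x$ and $z$, with coefficients depending only on $s$. In particular $\|x*z\|_*$ is bounded in terms of $s$, $B$, $\|x\|_*$ and $\|z\|_*$.

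\begin{lemma}\label{lem:Taylor}
Let $\|\cdot\|_*$ be $B$-admissible. There are a constant $C_0\ge1$, depending only on $s$ and $B$, and linear forms $\ell_x$ on $\n$, depending continuously on $x$, such that for $\|x\|_*,\|z\|_*\le1$,
\[
|\ell_x(z)|\le C_0\|z\|_*\qquad\text{and}\qquad \|x*z\|_*^2\le\|x\|_*^2+\ell_x(z)+C_0\|z\|_*^2 .
\]
\end{lemma}

\begin{proof}
Sort the terms of the formula by their degree in $z$. This gives $x*z=x+\Lambda_xz+O(\|z\|_*^2)$, where $\Lambda_x$ is linear, polynomial in $x$, and of operator norm $O(1)$. The implied constants depend only on $s$ and $B$. Expand the square and put $\ell_x(z)=2\langle x,\Lambda_xz\rangle_*$.
\end{proof}

\section{Gaussian concentration for the rescaled norms}

\subsection{Products of small increments}

The following estimate is the core of the proof.

\begin{proposition}\label{prop:exit}
Let $\|\cdot\|_*$ be $B$-admissible and let $\varepsilon>0$. Let $Z_1,\dots,Z_n$ be $\n$-valued random variables, adapted to a filtration $(\F_k)$, such that almost surely
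\[
\|Z_k\|_*\le\varepsilon\qquad\text{and}\qquad\big\|\E[Z_k\mid\F_{k-1}]\big\|_*\le\varepsilon^2 .
\]
Put $y_0=0$ and $y_k=y_{k-1}*Z_k$. Then, with $C_0$ as in Lemma~\ref{lem:Taylor},
\[
\Prob\Big(\max_{k\le n}\|y_k\|_*>1\Big)\le2\exp\Big(-\frac1{32C_0^2\,n\varepsilon^2}\Big).
\]
\end{proposition}

\begin{proof}
We may assume $4C_0n\varepsilon^2\le1$, since otherwise the right-hand side exceeds $2e^{-1/8}>1$. In particular $\varepsilon\le1$. Let $\tau=\inf\{k:\|y_k\|_*>1\}$ and
\[
D_k=\mathbf 1_{\{k\le\tau\}}\;\ell_{y_{k-1}}\big(Z_k-\E[Z_k\mid\F_{k-1}]\big).
\]
These are martingale differences, and $|D_k|\le2C_0\varepsilon$. For $k\le\min(\tau,n)$, Lemma~\ref{lem:Taylor} gives
\[
\|y_k\|_*^2-\|y_{k-1}\|_*^2\le D_k+2C_0\varepsilon^2 .
\]
On the event $\{\tau\le n\}$, summing over $k\le\tau$ yields
\[
1<\|y_\tau\|_*^2\le D_1+\dots+D_n+\tfrac12 .
\]
Now apply Proposition~\ref{prop:AH} with $a=\frac12$ and $d=2C_0\varepsilon$.
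\end{proof}

\subsection{Centring the steps}

In the rest of this section, $\mu$ is a compactly supported probability measure on $N\rtimes Q$, and $e^\xi\theta$ is a random element of law $\mu$, with $\xi\in\n$ and $\theta\in Q$. The next lemma is the centring step of \cite[\S4.2]{BTZ}, where $v$ is called the essential average of $\mu$.

\begin{lemma}\label{lem:centre}
There are $u,v\in\m_1$ such that $\theta v=v$ almost surely and
\begin{equation}\label{eq:centre}
\E[\pi_1\xi]=v+u-\E[\theta u].
\end{equation}
If $\mu$ is centred, then $v=0$.
\end{lemma}

\begin{proof}
Let $A$ be the operator $x\mapsto\E[\theta x]$ on $\m_1$. Decompose $\E[\pi_1\xi]=v+(I-A)u$ with $v$ orthogonal to the image of $I-A$. This is \eqref{eq:centre}, and
\[
\E\|\theta v-v\|^2=2\langle v,(I-A)v\rangle=0 .
\]
So the closed subgroup $\{e^xq:qv=v\}$ contains $\supp\mu$. On this subgroup, $e^xq\mapsto\langle\pi_1x,v\rangle$ is a continuous homomorphism to $\R$. Its $\mu$-mean is $\|v\|^2$, which must vanish if $\mu$ is centred.
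\end{proof}

\subsection{Random walks on semi-direct products}

Write $X_k=e^{\xi_k}\theta_k$ for the steps and put $q_k=\theta_1\cdots\theta_k$. Define $z_k\in\n$ by
\[
w_ke^{-kv}=e^{z_k}q_k .
\]

\begin{theorem}\label{thm:NQ}
There are constants $C\ge1$ and $c_0>0$ with the following property. Let $n\ge1$ and $1\le r\le L$, and assume that $v=0$ or $L\ge n$. Then
\[
\Prob\Big(\max_{k\le n}\|z_k\|_{r,L}>C\Big)\le2\exp(-c_0r^2/n).
\]
\end{theorem}

\begin{proof}
Almost surely, every $\theta_k$ commutes with $e^v$. Thus
\[
e^{-u}X_ke^u=e^{\zeta_k}\,e^v\theta_k,\qquad\text{where }\zeta_k=(-u)*\xi_k*(\theta_ku)*(-v).
\]
The $\zeta_k$ are bounded and identically distributed, and $\zeta_k$ is independent of $\F_{k-1}=\sigma(X_1,\dots,X_{k-1})$. By \eqref{eq:centre} we have $\E[\pi_1\zeta_k]=0$, that is, $\E\zeta_k\in\gamma_2$.

Put $h_k=e^{kv}q_k$. Multiplying the above identities and moving the factors $e^v\theta_j$ to the right, we obtain $e^{-u}w_ke^u=e^{y_k}h_k$, where
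\[
y_k=Z_1*\dots*Z_k,\qquad Z_j=\Ad(h_{j-1})\zeta_j .
\]
Since $h_ke^{-kv}=q_k$, it follows that
\begin{equation}\label{eq:zy}
z_k=u*y_k*\big(-\Ad(h_k)u\big).
\end{equation}

Let $B=sb$ and $K=\exp(B\|v\|)$. The norm $\|\cdot\|_*=\|\cdot\|_{r,L}$ has three properties.
\begin{itemize}
\item[(a)] It is $B$-admissible.
\item[(b)] $\|x\|_*\le\|x\|/r$ for $x\in\n$, and $\|x\|_*\le\|x\|/r^2$ for $x\in\gamma_2$.
\item[(c)] For $k\le n$, the operator norm of $\Ad(h_k)$ is at most $K$.
\end{itemize}
The first two follow from Lemma~\ref{lem:norm} and $r\le L$. For the third, $\Ad(h_k)=\exp(k\ad v)\Ad(q_k)$, where $\Ad(q_k)$ is an isometry. By \eqref{eq:bracket} and (b), the operator norm of $k\ad v$ is at most $Bk\|v\|/L$, and this is at most $B\|v\|$ because $v=0$ or $L\ge n$.

Choose $M\ge1$ such that $K\|\zeta_1\|\le M$ almost surely. By (b) and (c), for $k\le n$,
\[
\|Z_k\|_*\le\frac Mr,\qquad
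\big\|\E[Z_k\mid\F_{k-1}]\big\|_*=\big\|\Ad(h_{k-1})\E\zeta_k\big\|_*\le\frac M{r^2}.
\]
Proposition~\ref{prop:exit} therefore applies with $\varepsilon=M/r$. Outside an event of probability at most $2\exp(-c_0r^2/n)$, where $c_0=1/(32C_0^2M^2)$, we have $\|y_k\|_*\le1$ for all $k\le n$. The three factors in \eqref{eq:zy} then have norms at most $\|u\|$, $1$ and $K\|u\|$. By (a), $\|z_k\|_*$ is bounded by a constant $C$ independent of $n$, $r$ and $L$.
\end{proof}

\begin{remark}\label{rk:weight}
The proof uses the norm only through (a), (b) and (c), so it also yields \cite[Theorem~1.2]{BTZ}. The weight filtration is defined by $\n^{(0)}=\n^{(1)}=\n$ and $\n^{(i+1)}=[\n,\n^{(i)}]+[v,\n^{(i-1)}]$. It is decreasing, with $\n^{(2)}=\gamma_2$, $\n^{(2s)}=0$ and $[\n^{(i)},\n^{(j)}]\subseteq\n^{(i+j)}$; see \cite{BB}. Let $\varpi_i$ be the orthogonal projection onto the orthogonal complement of $\n^{(i+1)}$ in $\n^{(i)}$. For $r\ge\sqrt n$, put
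\[
\|x\|_*^2=\sum_{i\ge1}r^{-2i}\|\varpi_ix\|^2 .
\]
Then (a) and (b) hold with $B=2sb$, by the computation of Lemma~\ref{lem:norm}. Each $q_k$ fixes $v$, hence preserves the filtration and is an isometry. The operator $\ad v$ raises weights by two, so its norm is at most $B\|v\|/r^2\le B\|v\|/n$. This gives (c). Taking $r=t\sqrt n$ with $t\ge1$, we conclude that
\[
\Prob\Big(\max_{k\le n}\max_i\|\varpi_iz_k\|^{1/i}>Ct\sqrt n\Big)\le2\exp(-c_0t^2).
\]
\end{remark}

\section{Passing to word norms}

\subsection{Losert's embedding}

Let $G$ and $S$ be as in Theorem~\ref{thm:main}.

\begin{theorem}[Losert {\cite[Proposition~1]{Lo2}, \cite[Theorem~2]{Lo3}}]\label{thm:Losert}
The group $G$ has a compact normal subgroup whose quotient embeds as a closed cocompact subgroup of $N\rtimes Q$, for some connected, simply connected nilpotent Lie group $N$ and some compact group $Q$.
\end{theorem}

Let $\varphi:G\to N\rtimes Q$ be the resulting proper continuous morphism. Fix a compact symmetric set $\Omega\ni1$ with $N\rtimes Q=\varphi(G)\Omega=\Omega\varphi(G)$. We recall the usual \v Svarc--Milnor argument.

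\begin{lemma}\label{lem:qi}
There is a constant $C$ such that $|g|_S\le C(|\varphi(g)|_T+1)$ for all $g\in G$.
\end{lemma}

\begin{proof}
As $1\in T$, we can write $\varphi(g)=t_1\cdots t_m$ with $t_i\in T$ and $m=|\varphi(g)|_T+1$. Choose $a_0=1,a_1,\dots,a_m=g$ in $G$ with $t_1\cdots t_i\in\varphi(a_i)\Omega$. Each $a_{i-1}^{-1}a_i$ lies in the compact set $\varphi^{-1}(\Omega T\Omega)$, on which $|\cdot|_S$ is bounded.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply the previous section to $\varphi_*\mu$, which is centred if $\mu$ is. Choose $g_k\in G$ with $e^{kv}\in\Omega\varphi(g_k)$, taking $g_k=1$ if $v=0$. Then
\begin{equation}\label{eq:lift}
\varphi(w_kg_k^{-1})\in\varphi(w_k)e^{-kv}\,\Omega=e^{z_k}q_k\,\Omega .
\end{equation}

Let $n,r,L$ be as in Theorem~\ref{thm:NQ}, and put $\rho=r^{1/s}L^{1-1/s}\ge1$. For $j\le s$ we have $\rho^j=L^j(r/L)^{j/s}\ge rL^{j-1}$. Hence $\|z_k\|_{r,L}\le C$ implies $\|\pi_jz_k\|\le(C\rho)^j$ for all $j$. By \eqref{eq:lift} and Lemmas~\ref{lem:box} and~\ref{lem:qi}, this in turn implies $|w_kg_k^{-1}|_S<C_1\rho$ for a suitable constant $C_1\ge1$. Theorem~\ref{thm:NQ} thus gives
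\begin{equation}\label{eq:master}
\Prob\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge C_1r^{\frac1s}L^{1-\frac1s}\Big)\le2\exp(-c_0r^2/n).
\end{equation}
Since $\mu$ has compact support, $|\varphi(w_k)e^{-kv}|_T=O(k)$. After enlarging $C_1$, we therefore also have, almost surely,
\begin{equation}\label{eq:linear}
\max_{k\le n}|w_kg_k^{-1}|_S\le C_1n .
\end{equation}

Put $c=C_1^{-2s}\min(c_0,\log2)$. For $t\le C_1$ both bounds of the theorem are at least $1$, so assume $t>C_1$.

If $\mu$ is centred, then $v=0$ and $g_k=1$. The first inequality follows from \eqref{eq:master} with $r=L=t\sqrt n/C_1$.

For the second inequality, take $L=n$ and $r=(t/C_1)^s\sqrt n$, so that
\[
C_1r^{\frac1s}n^{1-\frac1s}=t\,n^{\frac{2s-1}{2s}}\qquad\text{and}\qquad r^2/n=(t/C_1)^{2s}.
\]
If $r\le n$, we conclude by \eqref{eq:master}. If $r>n$, then $t\,n^{\frac{2s-1}{2s}}>C_1n$, and the probability is zero by \eqref{eq:linear}.
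\end{proof}

\begin{remark}\label{rk:constants}
Let $\kappa_\mu$ be the least non-zero singular value of the operator $I-A$ in Lemma~\ref{lem:centre}, with $\kappa_\mu=1$ if $A=I$. This is the spectral constant of \cite{BTZ}. If $\|\xi\|\le R$ almost surely, then $\|v\|\le R$, and $u$ can be chosen with $\|u\|\le R/\kappa_\mu$. So the constants of Theorem~\ref{thm:NQ} depend only on $s$, $b$, $R$ and $\kappa_\mu$. In particular, for $\mu$ supported in $S$, the constant $c$ of Theorem~\ref{thm:main} depends only on $(G,S)$ and $\kappa_\mu$.
\end{remark}

\begin{remark}\label{rk:sharp}
For every $s$, the scale and the exponent in the second inequality are optimal. Let $\n$ have basis $v,f_1,\dots,f_s$, where the $f_j$ span an abelian ideal, $[v,f_j]=f_{j+1}$ for $j<s$, and $[v,f_s]=0$. Take $G=N$ and $X_k=e^{\epsilon_kf_1}e^v$, with independent uniform signs $\epsilon_k$. Then $w_ne^{-nv}=e^{z_n}$, where $z_n$ lies in the ideal and has $f_s$-coordinate
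\[
Y_n=\sum_{k=1}^n\epsilon_k\frac{(k-1)^{s-1}}{(s-1)!}.
\]
By the central limit theorem, $n^{\frac12-s}Y_n$ converges in law to a non-degenerate Gaussian variable.

If $x$ lies in the ideal and $|e^x|_S=m$, then $x$ is a sum of $m$ vectors $\exp(a\ad v)x'$ with $|a|=O(m)$ and $x'$ bounded, so its $f_s$-coordinate is $O(m^s)$. Let $(g_n)$ be any sequence in $G$, and let primes denote an independent copy of the walk. Since $w_n(w_n')^{-1}=e^{z_n-z_n'}$, we get
\[
|Y_n-Y_n'|\le C\big(|w_ng_n^{-1}|_S+|w_n'g_n^{-1}|_S\big)^s .
\]
Hence there are $c',C'>0$ such that, for all $t>0$,
\[
\liminf_{n\to\infty}\ \Prob\Big(|w_ng_n^{-1}|_S\ge t\,n^{\frac{2s-1}{2s}}\Big)\ge c'\exp(-C't^{2s}).
\]
\end{remark}

\appendix

\section{Word length of boxes}\label{app}

We prove Guivarc'h's upper bound by the standard dilation argument for stratified groups (compare \cite[Chapter~1]{FS}), applied in a free nilpotent cover.

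\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $\f=\f_1\oplus\dots\oplus\f_s$ be the free $s$-step nilpotent Lie algebra on the vector space $\f_1=\n$, and let $p:\f\to\n$ be the morphism extending the identity. Since $p(\f_j)=\gamma_j$, there is a linear section $\sigma$ of $p$ with $\sigma(\m_j)\subseteq\f_j$. Let $\delta_\rho$ be the automorphism of $\f$ acting on $\f_j$ by $\rho^j$.

Under the hypothesis of the lemma, $\delta_{1/\rho}\,\sigma(x)$ lies in a compact set independent of $x$ and $\rho$. As $\f_1$ generates $\f$, the unit ball of $\f_1$ is a compact symmetric generating set of the group $(\f,*)$. So there is an integer $m$, independent of $x$ and $\rho$, such that
\[
\delta_{1/\rho}\,\sigma(x)=x_1*\dots*x_m\qquad\text{with }x_i\in\f_1,\ \|x_i\|\le1 .
\]
Applying the morphism $p\circ\delta_\rho$ gives $x=(\rho x_1)*\dots*(\rho x_m)$ in $\n$. Therefore $|e^x|_T\le m\lceil\rho\rceil\le2m\rho$.
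\end{proof}

\end{document}
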